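\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\boldsymbol{\Sigma}}\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bL}{\boldsymbol{\Lambda}}\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
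\newcommand{\bw}{\mathbf{w}}\newcommand{\bg}{\mathbf{g}}\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Blind Detection in Sparse Massive MIMO: The Sharp Threshold for Coherent Capacity at Finite SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a block-fading uplink with $K$ users, $N$ antennas and coherence time $T$, in which a fraction $\rho$ of the angular-domain channel coefficients is nonzero. Neither the positions nor the values of these coefficients are known. We study large systems with $K/N$ fixed, $\rho\to0$ and $\rho K\to\infty$. At every fixed SNR, we show that the capacity per antenna converges to the ideal capacity, attained with perfect channel knowledge at the receiver, if and only if $T$ is asymptotically at least $\rho K\log(1/\rho)/\eta^*$. The constant $\eta^*$ is explicit. It is positive when the path gains are bounded away from zero, and the threshold is then a vanishing fraction of the number of users. Independent Gaussian signals without pilots attain the threshold, and the converse holds even for cooperating users. We also determine the exact rate of Gaussian signaling for arbitrary symmetric path gains. For paths of equal strength we obtain the exact capacity in a range of coherence times below the threshold. For the Bernoulli--Gaussian channel we show that the capacity loss decays quadratically in $\rho K\log(1/\rho)/T$.
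\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} throughput of a massive multiple-input multiple-output (MIMO) uplink is limited by the need to learn the channel \cite{Marzetta}. Suppose that $K$ single-antenna users transmit to an array of $N$ antennas over a channel that stays constant for $T$ symbols. With perfect channel state information (CSI) at the receiver, the capacity grows linearly in $\min(K,N)$. Without CSI and under rich scattering, at most $T/4$ degrees of freedom (DoF) remain, whether the receiver uses pilots \cite{Hassibi} or not \cite{Zheng}.

Large arrays, however, see channels that are sparse in the angular domain. Compressed sensing uses this to shorten the pilots \cite{Bajwa}. Zhang, Yuan and Zhang \cite{ZYZ} proposed to drop the pilots and to factorize the received matrix into a sparse channel and a data matrix. They gave a DoF lower bound close to $K(1-1/T)$ for $N\gtrsim TK^3$ and a sparsity level $\rho\lesssim K^{-1}\sqrt{T/\log K}$. Their simulations suggested that the ideal capacity can also be approached at practical signal-to-noise ratios (SNRs), and they left the capacity itself open. Related blind and semi-blind receivers appear in \cite{Mezghani,Yan,Xue}.

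Exact DoF are known for some other sparse models, including frequency-selective channels \cite{Kannu} and point-to-point channels with a fixed number of paths \cite{Xiong}. A DoF analysis cannot see the cost of an unknown sparsity pattern, since this cost does not grow with the SNR. At finite SNR it is the dominant cost, and its role has been studied for single-antenna wideband channels \cite{Porrat,Zwecher}. With many users, the problem becomes a noisy matrix factorization with as many factors as users. The replica method gives predictions for such problems \cite{Kabashima,Wen}. Sharp ``all-or-nothing'' transitions have been proved for a known measurement matrix \cite{Reeves} and for a single sparse factor \cite{BMR}. These results fix the input distribution, so they do not give a converse for the capacity.

In this paper, we determine when the absence of CSI costs nothing to first order. The relevant parameter is $\eta=\rho K\log(1/\rho)/T$, the entropy of the sparsity pattern per received sample. \emph{We prove that, in the large sparse limit and at every fixed SNR, the capacity without CSI equals the ideal capacity if and only if $\eta\le\eta^*$, for an explicit constant $\eta^*$.} The number of users is proportional to $N$ and far exceeds $T$. For paths of equal strength,
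\[
\eta^*=\log(1+\mathsf{SNR})-(\text{ideal capacity per antenna}).
\]
\emph{For such paths we also find the capacity beyond the threshold, at every SNR and load, provided that $T\ge2.13\,\rho N\log(1/\rho)$.} It is attained by silencing an explicit fraction of the users.

Both results follow from two general bounds. \emph{The first is the exact rate of Gaussian signaling with optimal blind detection. The second is a converse valid for all inputs.} For the first, we extract the detectable paths in a bounded number of rounds and show that the other paths act as Gaussian noise. This step uses an inequality of Ledoux, Nourdin and Peccati \cite{LNP}, together with ideas from pinning \cite{Montanari} and adaptive interpolation \cite{BM}. For the second, we show that undetectable paths can be reassigned to a small set of users without changing the received signal. This step adapts the resampling proof of the spread lemma in \cite{MNSZ}. Our results are information-theoretic, and we make no claim about receiver complexity.

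\subsection{Organization}
Section II gives the model and Section III states the two bounds. Section IV derives the threshold and the capacity results from them. The bounds are proved in Sections V and VI. Section VII evaluates the threshold, and Section VIII concludes.

\subsection{Notation}
Logarithms are natural. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the Euclidean or spectral norm, the Frobenius norm and the trace norm. The diagonal and off-diagonal parts of $\bM$ are $\diag(\bM)$ and $\bM^{\off}$. For a set $\cA$ of positions, $\bM_\cA$ is $\bM$ with all other entries set to zero. Discrete entropy is $\Ent$. Differential entropy \emph{minus $\log(\pi e)$ per complex coordinate} is $\hd$, so a standard complex Gaussian vector has $\hd=0$. We write $\kappa(x)=x-1-\log x$ and often use
\begin{equation}\label{eq:kappa}
\log(1+x)=\min_{0<\omega\le1}\{\kappa(\omega)+\omega x\},\qquad x\ge0.
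\end{equation}
Constants $c>0$ may change from line to line. They depend on the model parameters, but not on the auxiliary parameters $J,\epsilon,\delta$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ with the auxiliary parameters fixed, and are uniform over the inputs.

\section{System Model}

\subsection{Sparse Channel Modeling}
As in \cite{Bajwa,ZYZ}, we work in the angular domain. The gain from user $k$ into beam $n$ is
\[
H_{nk}=\sqrt{s/\lambda}\;b_{nk}\,g_{nk},\qquad \lambda=\rho K,
\]
where $s>0$ is the SNR per receive antenna. The $b_{nk}$ are Bernoulli($\rho$), the $g_{nk}$ are copies of a complex random variable $g$, and all are independent. A position with $b_{nk}=1$ is called a \emph{path}, and $\cS$ is the set of paths. On average, a beam contains $\lambda$ paths and a user has $L=\rho N$ paths. Put $\ell=\log(1/\rho)$.

\textbf{Assumption 1} (Path gains): The law of $g$ is fixed, $g$ and $-g$ have the same law, $\E|g|^2=1$, and $g\neq0$ almost surely.

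\textbf{Assumption 2} (Large sparse system): As $N\to\infty$, with $s$ fixed,
\[
K/N\to\beta\in(0,\infty),\qquad \rho\to0,\qquad \lambda\to\infty,\qquad \lambda\ell/T\to\eta\in(0,\infty).
\]

Both $\rho\to0$ and $\lambda\to\infty$ may occur arbitrarily slowly. Since $\log K=\log\lambda+\ell$, Assumption 2 implies that $\lambda=o(T)$, $T=o(N)$ and $\log N=o(T)$.

\subsection{Signal Model}
The channel is drawn independently in each block. The received matrix is
\[
\bY=\bH\bX+\bW\in\mathbb C^{N\times T},
\]
where $\bW$ has i.i.d.\ $\CN(0,1)$ entries and $\bH,\bX,\bW$ are independent. The capacity in nats per antenna and symbol is
\[
C=\frac1{NT}\sup_{\E\|\bX\|_F^2\le KT}I(\bX;\bY),\qquad I(\bX;\bY)=\hd(\bY)-\hd(\bY|\bX).
\]
The supremum allows pilots, peaky signals and cooperation among the users. Our achievability results use independent users with unit average power each. All results therefore also hold for the sum capacity of the multiple-access channel.

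\section{Capacity Bounds}

\subsection{The Ideal Capacity}
For $m\in[0,1]$, define
\begin{equation}\label{eq:Phi}
\Phi(m)=\min_{0<\omega,v\le1}\big\{\kappa(\omega)+\beta\kappa(v)+s\omega(1-m+mv)\big\}.
\end{equation}
Write $C_0=C_0(\beta)=\Phi(1)$ and $\Delta=\Delta(\beta)=\log(1+s)-C_0(\beta)$. The following facts are classical.

\begin{lemma}\label{lem:ideal}
The spectral distribution of $\bH\bH^\Hm/s$ converges to the Marchenko--Pastur law $\mu_\beta$ with mean one, and
\begin{equation}\label{eq:MP}
\Phi(m)=\int\log\big(1+s(1-m)+smx\big)\,d\mu_\beta(x).
\end{equation}
The capacity with perfect CSI at the receiver converges to $C_0$. In particular, $\limsup C\le C_0$.
\end{lemma}

The Marchenko--Pastur theorem applies because $\lambda\to\infty$ gives Lindeberg's condition \cite[Ch.~3]{Bai}. The optimality of white inputs \cite{Telatar} needs only invariance under signed permutations of the users. The function minimized in \eqref{eq:Phi} is convex in $(\log\omega,\log v)$. For $m=1$ its stationary point satisfies
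\begin{equation}\label{eq:stat}
\frac1\omega=1+sv,\qquad\frac1v=1+\gamma,\qquad\gamma=\frac{s\omega}\beta,\qquad C_0=\kappa(\omega)+\beta\log(1+\gamma),
\end{equation}
which is the formula of Verd\'u and Shamai \cite{VS}. Rescaling $\omega$ by $1+s(1-m)$ gives \eqref{eq:MP} for general $m$.

By \eqref{eq:MP}, $\Delta>0$. By \eqref{eq:Phi}, $\Phi$ is concave and $s$-Lipschitz, with $\Phi(0)=\log(1+s)$. Hence
\begin{equation}\label{eq:sandwich}
(1-m)\Delta\le\Phi(m)-C_0\le(1-m)s.
\end{equation}

\subsection{Capacity Lower Bound}
Let $m(a)$ be the share of the energy carried by the strongest fraction $a$ of the paths:
\[
m(a)=\max\{\E[|g|^2\xi]:\ 0\le\xi\le1,\ \E\xi=a\}.
\]
This function is continuous and strictly increasing, with $m(0)=0$ and $m(1)=1$. Define
\[
F=\min_{0\le a\le1}\big\{\eta a+\Phi(m(a))\big\},\qquad
G=\min_{0\le a\le1}\big\{\eta a+\log\big(1+s(1-m(a))\big)\big\}.
\]

\begin{theorem}\label{thm:gauss}
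If $\bX$ has i.i.d.\ $\CN(0,1)$ entries, then $I(\bX;\bY)/(NT)\to F-G$.
\end{theorem}

\subsection{Capacity Upper Bound}
For $x\in[0,1]$, let
\[
U(x)=\inf_{0<\omega\le1}\Big\{\kappa(\omega)+\beta\sup\E\log\Big(1+\frac{s\omega}\beta\,\mathsf e\,\mathsf p\Big)\Big\}.
\]
The supremum is over random pairs $(\mathsf e,\mathsf p)\in[0,1]\times[0,\infty)$ with $\E\mathsf e\le x$ and $\E\mathsf p\le1$. Here $\mathsf p$ represents the power of a user, and $\mathsf e$ the detectable share of its channel energy.

\begin{theorem}\label{thm:conv}
The capacity satisfies
\[
\limsup C\le\sup_{0\le q\le1}\min\{U(m(q)),\ F-\eta q\}.
\]
\end{theorem}

\section{Threshold Analysis}

\subsection{Heuristics}
One way to describe $\bY$ is to name the strongest fraction $a$ of the paths, at a cost of $\eta a$ nats per sample, and to treat the other paths as noise. The best such description costs $F$ when $\bX$ is unknown and $G$ when $\bX$ is known. If naming every path is optimal in both cases, then $\eta$ cancels in $F-G$ and the ideal capacity remains. The entropy of the sparsity pattern then fits into the gap $\Delta$ that the coherent channel leaves unused. The work lies in showing that no cheaper description exists, and that no other input lowers the threshold.

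\subsection{Main Results}
Define
\[
\eta^*=\inf_{0\le a<1}\frac{\Phi(m(a))-C_0}{1-a}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions 1 and 2, the following hold.
\begin{enumerate}
\item[(a)] If $\eta\le\eta^*$, then $C\to C_0$, and i.i.d.\ Gaussian signals achieve this limit. If $\eta>\eta^*$, then $\limsup C<C_0$.
\item[(b)] If $|g|^2\ge u_0$ almost surely, then $u_0\Delta\le\eta^*\le\Delta$. In particular, $\eta^*=\Delta$ if $|g|=1$.
\item[(c)] If $g\sim\CN(0,1)$, then $\eta^*=0$. There are $c_1,c_2>0$, depending only on $\beta$ and $s$, such that for all $\eta\le s$,
\[
C_0-c_1\eta^2\le\liminf C\le\limsup C\le C_0-c_2\eta^2 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equal}
Let $|g|=1$ and $\Delta(\beta)<\eta\le0.47\beta$. Let $q^*\in(0,1)$ be the unique solution of $\Delta(q\beta)=q\eta$. Then
\[
C\to C_0(q^*\beta)=\log(1+s)-q^*\eta .
\]
The limit is achieved by Gaussian signals from a fraction $q^*$ of the users.
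\end{theorem}

\emph{Remark 1}: When $\eta^*>0$, the critical coherence time is $T^*=(\beta/\eta^*)L\log(N/L)$. At a fixed load it depends on the size of the system only through the number $L$ of paths per user and a logarithm. Since $\eta/\beta$ is the limit of $L\ell/T$, Theorems \ref{thm:main} and \ref{thm:equal} give the capacity for paths of equal strength whenever $T\ge2.13L\ell$.

\emph{Remark 2}: A receiver that first learns the sparsity pattern from pilots cannot reach $C_0$. Pilots occupying a fraction $\alpha$ of the block carry at most $NT\alpha\log(1+s/\alpha)$ nats about $\bH$. Learning the pattern thus needs $\alpha\log(1+s/\alpha)\ge\eta$, which keeps $\alpha$ away from zero. The remaining symbols carry at most $1-\alpha$ times the ideal capacity at SNR $s/(1-\alpha)$. By strict concavity in the SNR, this is less than $C_0$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\varphi(z)=\log z-1+1/z$ for $z\ge1$, and $\varphi(z)=0$ for $z\le1$. Maximizing over $p\ge0$ shows that, for $\gamma>0$ and $e\in[0,1]$,
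\begin{equation}\label{eq:phi}
\log(1+\gamma ep)\le\frac{\gamma p}{1+\gamma}+\varphi((1+\gamma)e),\qquad
\frac\gamma{1+\gamma}+\varphi(1+\gamma)=\log(1+\gamma).
\end{equation}
Take $\omega$ and $\gamma$ from \eqref{eq:stat}. The function $\varphi$ is nondecreasing and $\varphi'(1+\gamma)>0$. Hence $\varphi((1+\gamma)e)\le\varphi(1+\gamma)-c(1-e)$ on $[0,1]$. It follows that, for some $c_3>0$ depending only on $\beta$ and $s$,
\begin{equation}\label{eq:Uloss}
U(x)\le C_0-c_3(1-x).
\end{equation}

(a) We have $F\le\eta+C_0$, with equality exactly when $\eta\le\eta^*$. Also $G\le\eta$. If $\eta\le\eta^*$, Theorem \ref{thm:gauss} therefore gives a rate of at least $C_0$. If $\eta>\eta^*$, then $F-\eta q$ is bounded away from $C_0$ for $q$ near $1$. For the other values of $q$, $U(m(q))$ is bounded away from $C_0$ by \eqref{eq:Uloss}. Now apply Theorem \ref{thm:conv}.

(b) Combine \eqref{eq:sandwich} with $1-m(a)\ge u_0(1-a)$. For the upper bound take $a=0$.

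(c) With $x=1-a$ we have $1-m(a)=x+(1-x)\log(1-x)\in[x^2/2,x^2]$. By \eqref{eq:sandwich}, $\eta^*=0$ and
\[
-\frac{\eta^2}{2\Delta}\le F-\eta-C_0\le-\frac{\eta^2}{4s}.
\]
The left inequality and $G\le\eta$ give the lower bound on $C$. If $1-q\le\eta/(8s)$, then $F-\eta q\le C_0-\eta^2/(8s)$. Otherwise $U(m(q))\le C_0-c_3\eta^2/(128s^2)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:equal}}
By \eqref{eq:Phi}, $\Delta(\cdot)$ is continuous and nonincreasing. It is also positive, so $q^*$ exists and is unique. Let $\lfloor q^*K\rfloor$ users transmit with power $1/q^*$, rotating the active set from block to block. This system has parameters $(q^*\beta,q^*\eta)$ and lies at its threshold. By Theorem \ref{thm:main}, it achieves $C_0(q^*\beta)$.

For the converse, take $\omega,\gamma$ from \eqref{eq:stat} at the load $b=q^*\beta$. Put $t=1-\omega=b\gamma/(1+\gamma)\in(0,1)$. Then $\omega(1+s)=1+t\gamma$. Using $\log(1+t\gamma)\ge t\log(1+\gamma)$, we get
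\[
\frac\eta\beta=\frac{\Delta(b)}b=\frac{\log(1+t\gamma)+t}b-\log(1+\gamma)\ge\frac{\gamma-\log(1+\gamma)}{1+\gamma}.
\]
The right side is increasing and exceeds $0.47$ at $\gamma=3.9$. Hence $\gamma<3.9$.

For $z\ge1$, the derivative of $\varphi(z)/z$ has the sign of $2-2/z-\log z$, which is nonnegative on $[1,4.9]$. Thus $\varphi((1+\gamma)e)\le e\,\varphi(1+\gamma)$. Applying \eqref{eq:phi} with $p=q^*\mathsf p$ gives, for $q\le q^*$,
\[
U(m(q))=U(q)\le\kappa(\omega)+q^*\beta\log(1+\gamma)=C_0(q^*\beta).
\]
For $q\ge q^*$ we have $F-\eta q\le\log(1+s)-\eta q^*=C_0(q^*\beta)$. Theorem \ref{thm:conv} completes the proof. \hfill$\square$

\section{Analysis of Gaussian Signaling}

This section proves Theorem \ref{thm:gauss}.

\subsection{Preliminaries}
The first lemma says that locating a path costs $\ell$ nats.

\begin{lemma}\label{lem:pred}
Let $\cS$ contain each element of a finite set independently with probability $\rho$. For any random subset $\cD$,
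\[
\ell\,\E|\cS\cap\cD|\le I(\cS;\cD)+\E|\cD|.
\]
\end{lemma}
\begin{proof}
For a fixed set $\cD$, $\log\E e^{\ell|\cS\cap\cD|}=|\cD|\log(2-\rho)\le|\cD|$. Apply the Donsker--Varadhan inequality conditionally on $\cD$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\bV,\bV'$ be $N\times T$ random matrices with finite second moments, jointly independent of $\bW$, and let $0<\epsilon\le1/4$. Suppose that either
\begin{enumerate}
\item[(i)] $\E\|\bV'\|_F^2\le\epsilon NT$, or
\item[(ii)] $\E\|\bV'\|_F^2\le sNT$ and $\E\operatorname{rank}\bV'\le\epsilon T$.
\end{enumerate}
Then $\hd(\bV+\bV'+\bW)\le\hd(\bV+\bW)+c\epsilon^{1/4}NT+\log(T+1)$. In case (i), the same holds conditionally on any variable that, together with $(\bV,\bV')$, is independent of $\bW$.
\end{lemma}
\begin{proof}
Put $\theta=\sqrt\epsilon$ and split $\bW=\sqrt{1-\theta}\,\bW_1+\sqrt\theta\,\bW_2$ into independent Gaussian parts. By data processing,
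\[
\hd(\bV+\bV'+\bW)\le I(\bV;\bV+\sqrt{1-\theta}\,\bW_1)+I(\bV';\bV'+\sqrt\theta\,\bW_2).
\]
The first term is at most $\hd(\bV+\bW)-NT\log(1-\theta)$. In case (i), the second is at most $NT\log(1+\epsilon/\theta)$, and the argument is unchanged under conditioning.

In case (ii), reveal the rank $j$ of $\bV'$ at a cost of $\log(T+1)$. The best rank-$j$ approximation of $\bV'+r^{-1/2}\bW_2$ has squared error at most $8j\|\bW_2\|^2/r$. Also $\E\|\bW_2\|^2\le cN$. So the minimum mean-square error at SNR $r$ is at most $NT\min\{s,c\epsilon/r\}\le cNT\sqrt{\epsilon/r}$. Integrate over $0<r<1/\theta$, using the I-MMSE formula \cite{GSV}.
\end{proof}

We can approximate $g$ in mean square by an odd function $g'$ of $g$ that takes finitely many nonzero values and has $\E|g'|^2=1$. The resulting channel $\bH'$ satisfies
\[
\E\|(\bH-\bH')\bX\|_F^2\le sNT\,\E|g-g'|^2
\]
for every admissible input. By Lemma \ref{lem:cont}(i), the normalized entropies $\hd(\bY)/(NT)$ and $\hd(\bY|\bX)/(NT)$ change arbitrarily little. So do $F$ and $G$, because $m(\cdot)$ changes by at most $\E\big||g|^2-|g'|^2\big|$.

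\emph{For the rest of this section we therefore assume that $g$ takes finitely many values.} Then $|H_{nk}|^2\le c/\lambda$ and $\Ent(\bH)\le cNT$.

\subsection{Three Entropy Bounds}

\begin{lemma}\label{lem:easy}
For every admissible input, $\hd(\bY)\le NT(F+o(1))$. For the Gaussian input, $\hd(\bY|\bX)=NT(G+o(1))$.
\end{lemma}
\begin{proof}
Fix $a$ and put $m=m(a)$. Place each path in a set $\cA$ independently, with a probability depending on $|g_{nk}|$, so that the expected shares of paths and of energy in $\cA$ are $a$ and $m$. Then $\Ent(\bH_\cA)\le NT(\eta a+o(1))$.

Given $\bH_\cA$, the entries of $\bH-\bH_\cA$ are independent and centered, with variance at most $s(1-m)/(K(1-\rho))$. With $\bQ=\E[\bX\bX^\Hm]/T$, the Gaussian maximum-entropy bound gives
\[
\hd(\bY|\bH_\cA)\le T\,\E\log\det\Big(\Big(1+\frac{s(1-m)}{1-\rho}\Big)\bI+\bH_\cA\bQ\bH_\cA^\Hm\Big).
\]
The right side is concave in $\bQ$ and invariant under signed permutations, so it is largest at $\bQ=\bI$. There it equals $NT(\Phi(m)+o(1))$ by the Marchenko--Pastur theorem. Since $\hd(\bY)\le\Ent(\bH_\cA)+\hd(\bY|\bH_\cA)$, the first claim follows. Likewise,
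\[
\hd(\bY|\bX)\le\Ent(\bH_\cA)+\hd(\bY-\bH_\cA\bX)\le NT\big(\eta a+\log(1+s(1-m))+o(1)\big).
\]

The matching lower bound is a soft-covering argument \cite{HV}. The rows of $\bY$ are i.i.d.\ given $\bX$. Consider one row $\by=\bh\bX+\bw$, with support $\cS$ and gain vector $\bg\in\mathbb C^K$. The density $p(\by|\bX,\bg)$ is a mixture over supports $\cS'$. Average it over the rows of $\bX$ outside $\cS$. A term with $\cS'\cap\cS=\cA$ becomes an isotropic Gaussian density evaluated at $\by-\bh_\cA\bX$, and so is at most $(\pi e\|\by-\bh_\cA\bX\|^2/T)^{-T}$. These terms have total weight at most $\rho^{|\cA|}$. By Jensen's inequality,
\[
\hd(\by|\bX)\ge\hd(\by|\bX,\bg)\ge\E\min_{\cA\subseteq\cS}\Big\{\ell|\cA|+T\log\frac{\|\bw+\bh_{\cS\setminus\cA}\bX\|^2}T\Big\}-\lambda\log2 .
\]
Given $\bh$, the fraction equals $(1+\|\bh_{\cS\setminus\cA}\|^2)\xi_\cA$, where $T\xi_\cA$ is Gamma$(T,1)$. For $j=\lceil\sqrt{\lambda T}\rceil$ we have $\E\xi_\cA^{-j}\le(1-j/T)^{-j}$. Hence
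\[
\E\max_\cA(-\log\xi_\cA)\le(\lambda/j)\log2-\log(1-j/T)\to0.
\]
Finally, $\min_\cA\{\ell|\cA|/T+\log(1+\|\bh_{\cS\setminus\cA}\|^2)\}$ is nonnegative and tends to $G$ in probability, by the law of large numbers.
\end{proof}

It remains to prove $\hd(\bY)\ge NT(F-o(1))$ for the Gaussian input.

\subsection{Extraction of the Detectable Paths}
We use the following inequality \cite[Thm.~2.2]{LNP}. Let a centered random vector $\bx\in\mathbb R^d$ have a smooth density and a Stein kernel $\tau$. This means that $\E[\bx\cdot\nabla f]=\E\langle\tau(\bx),\operatorname{Hess}f\rangle$ for smooth test functions $f$. Put $S^2=\E\|\tau-\bI\|_F^2$. Let $\mathsf D$ and $\mathsf I$ be the relative entropy and relative Fisher information of $\bx$ with respect to the standard Gaussian law. Then
\begin{equation}\label{eq:HSI}
\mathsf D\le\tfrac12S^2\log(1+\mathsf I/S^2)\le\tfrac12S\sqrt{\mathsf I}.
\end{equation}

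\begin{lemma}\label{lem:stein}
Let $\bS$ be a random $N\times N$ matrix with $\bI\preceq\bS\preceq c_0\bI$. Suppose that $\by\sim\CN(0,\bS)$ given $\bS$ and a $\sigma$-field $\cG$. Put $\bar\bS=\E[\bS|\cG]$. Then, with $c$ depending only on $c_0$,
\[
\hd(\by|\cG)\ge\E\log\det\bar\bS-c\big(N\,\E\|\E[\bS|\cG,\by]-\bar\bS\|_*\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Condition on $\cG$, and let $\bx\in\mathbb R^{2N}$ be the real form of $\sqrt2\,\bar\bS^{-1/2}\by$. It is a mixture of centered Gaussian vectors. Their covariances $\bL$ have mean $\bI$ and spectrum in $[1/c_0,c_0]$.

Gaussian integration by parts shows that $\E[\bL|\bx]$ is a Stein kernel. Hence $S^2$ is at most $2c_0$ times the conditional mean of $\|\E[\bS|\cG,\by]-\bar\bS\|_*$. The relative score is $\E[(\bI-\bL^{-1})\bx|\bx]$, so $\mathsf I\le cN$. Finally, $\mathsf D$ is $\log\det\bar\bS$ minus the conditional entropy of $\by$. Apply \eqref{eq:HSI} and average over $\cG$.
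\end{proof}

For $\cA\subseteq\cS$, write
\[
\bM=\bH_\cA,\qquad\bR=\bH-\bM,\qquad\bD=\diag(\bR\bR^\Hm).
\]

\begin{lemma}\label{lem:extract}
Let the input be Gaussian. For each integer $J\ge1$ there is a random set $\cA\subseteq\cS$ such that
\[
\hd(\bY)\ge\ell\,\E|\cA|+T\,\E\log\det(\bI+\bD+\bM\bM^\Hm)-cJ^{-1/4}NT-o(NT).
\]
\end{lemma}
\begin{proof}
Obtain $\bH^\circ$ by clipping the singular values of $\bH$ at a constant larger than $\sqrt s(1+\beta^{-1/2})$. Put $\bS=\bI+\bH^\circ\bH^{\circ\Hm}\preceq c_0\bI$. The Marchenko--Pastur theorem and $\E\|\bH\|_F^2=sN$ give
\begin{equation}\label{eq:clip}
\E\|\bH-\bH^\circ\|_F^2\le\E\|\bI+\bH\bH^\Hm-\bS\|_*=o(N).
\end{equation}
By Lemma \ref{lem:cont}, we may replace $\bY$ by $\bH^\circ\bX+\bW$. Given $\bH$, its columns $\by_t$ are then i.i.d.\ $\CN(0,\bS)$.

\emph{Step 1: The construction.} Put $\epsilon=J^{-2}$, $\cG_0=\sigma(\bY)$ and $\cA_0=\emptyset$. In round $i=0,\dots,J-1$, define $\bM,\bR,\bD$ from $\cA_i$. The matrix $\bM$ is $\cG_i$-measurable. We form $\cG_{i+1}$ by adding three observations to $\cG_i$.
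\begin{enumerate}
\item[1)] Reveal a fresh sample $\tilde\by\sim\CN(0,\bS)$, conditionally independent of $\cG_i$ given $\bH$. Define
\[
\bXi=\E[\bH\bH^\Hm-\bM\bM^\Hm-\bD\,|\,\cG_i,\tilde\by].
\]
Let $\bG$ be the matrix sign of $\bXi$, so that $\|\bG\|\le1$ and $\tr(\bG\bXi)=\|\bXi\|_*$.
\item[2)] Draw a fresh set $\Pi$ containing each position independently with probability $\epsilon$. Reveal $\Pi$ and $\bH_\Pi$, and compute
\[
\bB=2\bG\bM+\epsilon^{-1}\bG^{\off}\bR_\Pi .
\]
\item[3)] Let $\cD=\{(n,k):|B_{nk}|\ge(J\lambda)^{-1/2}\}$. Reveal $\bH_\cD$, and put $\cA_{i+1}=\cA_i\cup(\cS\cap\cD)$.
\end{enumerate}
Since $\E|\cS|=N\lambda$, some round $i$ has $\E|\cA_{i+1}\setminus\cA_i|\le N\lambda/J$. Fix this round and take $\cA=\cA_i$.

\emph{Step 2: The set $\cA$ is detectable.} In each round, $\E|\cD|\le J\lambda\,\E\|\bB\|_F^2=O(N\lambda)$. The three observations thus carry at most $N\log c_0$, $\epsilon\Ent(\bH)$ and $O(N\lambda)$ nats about $\bH$. Also $\Ent(\cA|\bH)\le N\lambda\log2$. Therefore
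\[
\Ent(\cA|\bY)\le I(\cG_i;\bH|\bY)+\Ent(\cA|\bH)\le cNT/J+o(NT).
\]
Lemma \ref{lem:pred} gives $\Ent(\cA)\ge\ell\,\E|\cA|-N\lambda$. Hence
\begin{equation}\label{eq:detect}
I(\bY;\bM)\ge I(\bY;\cA)\ge\ell\,\E|\cA|-cNT/J-o(NT).
\end{equation}

\emph{Step 3: The other paths are invisible.} The mean of $\bB$ over $\Pi$ is $\bar\bB=2\bG\bM+\bG^{\off}\bR$, and $\E\|\bar\bB\|_F^2\le cN$. Since $\bH\bH^\Hm-\bM\bM^\Hm-\bD=\bR\bM^\Hm+\bM\bR^\Hm+(\bR\bR^\Hm)^{\off}$, we have
\begin{equation}\label{eq:dual}
\E\|\bXi\|_*=\operatorname{Re}\E\tr(\bR^\Hm\bar\bB)=\operatorname{Re}\E\tr(\bR^\Hm\bB).
\end{equation}
Let $\cS_n$ be the support of row $n$. Computing the variance over $\Pi$ and using $\sum_j|\Gamma_{nj}|^2\le1$ gives
\[
\E\|(\bB-\bar\bB)_\cS\|_F^2\le\frac c{\epsilon\lambda}\sum_n\E\max_{j\ne n}|\cS_n\cap\cS_j|.
\]
Since $\E e^{\ell|\cS_n\cap\cS_j|}\le e^\lambda$, each expected maximum is at most $(\log N+\lambda)/\ell=o(\lambda)$. Thus $\E\|\bB_\cS\|_F^2\le cN+o(N)$.

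In \eqref{eq:dual}, positions outside $\cD$ contribute at most $(J\lambda)^{-1/2}\E\sum|H_{nk}|\le cN/\sqrt J$. The matrix $\bR_\cD$ is supported on $\cA_{i+1}\setminus\cA_i$, so $\E\|\bR_\cD\|_F^2\le cN/J$. The Cauchy--Schwarz inequality now gives
\[
\E\|\bXi\|_*\le cN/\sqrt J+o(N).
\]

Put $\bS_0=\bI+\bD+\bM\bM^\Hm$ and $\bS_1=(1+s)\bI+(\bM\bM^\Hm)^{\off}$. The matrix $\bS_1$ is $\cG_i$-measurable. Moreover $\bS_0-\bS_1=\diag(\bH\bH^\Hm)-s\bI$ has mean trace norm $o(N)$. With \eqref{eq:clip}, this shows that $\E[\bS|\cG_i,\tilde\by]$ is within $cN/\sqrt J+o(N)$ of $\bS_1$ in mean trace norm. By Jensen's inequality, so is $\E[\bS|\cG_i]$. On matrices $\succeq\bI$, $\log\det$ is $1$-Lipschitz in the trace norm. Lemma \ref{lem:stein} therefore yields
\begin{equation}\label{eq:fresh}
\hd(\tilde\by|\cG_i)\ge\E\log\det\bS_0-cJ^{-1/4}N-o(N).
\end{equation}

\emph{Step 4: From the fresh sample to $\bY$.} We use a transport argument in the style of \cite{PW}. Put $\cK_t=(\by_1,\dots,\by_{t-1},\bM)$ and $\zeta_t=I(\by_t;\bM|\bH,\by_1,\dots,\by_{t-1})$. Then
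\[
\sum_t\zeta_t\le\Ent(\cA|\bH)\le N\lambda\log2.
\]
Given $(\bH,\cK_t)$, the law of $\by_t$ has mean relative entropy $\zeta_t$ with respect to $\CN(0,\bS)$, which is the conditional law of $\tilde\by$. Talagrand's inequality \cite{Talagrand} bounds the squared quadratic transport distance to $\CN(0,\bS)$ by $c_0$ times the relative entropy. So there is a conditional coupling with $\E\|\by_t-\tilde\by\|^2\le c_0\zeta_t$.

Let $\tilde p$ be the density of $\tilde\by$ given $\cK_t$. It is a mixture of centered Gaussian densities with covariances $\succeq\bI$, so $\|\nabla\log\tilde p(\by)\|\le2\|\by\|$. By data processing, the law of $\by_t$ given $\cK_t$ has mean relative entropy at most $\zeta_t$ with respect to $\tilde p$. Hence
\begin{align*}
\hd(\by_t|\cK_t)&\ge-\E\log\tilde p(\by_t)-N\log(\pi e)-\zeta_t\\
&\ge\hd(\tilde\by|\cK_t)-c\sqrt{N\zeta_t}-\zeta_t .
\end{align*}
Since $\cK_t$ is $\cG_i$-measurable and $\lambda=o(T)$, summing over $t$ gives $\hd(\bY|\bM)\ge T\,\hd(\tilde\by|\cG_i)-o(NT)$. Combine this with \eqref{eq:detect}, \eqref{eq:fresh} and $\hd(\bY)=I(\bY;\bM)+\hd(\bY|\bM)$.
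\end{proof}

\subsection{A Determinant Bound for Arbitrary Sets of Paths}
Deterministic equivalents such as those in \cite{HLN} require independent entries. The set $\cA$ above depends on the whole channel, so we need a bound that holds for every choice of $\cA$.

\begin{lemma}\label{lem:det}
Uniformly over all random sets $\cA\subseteq\cS$,
\[
\frac\ell T\,\E|\cA|+\E\log\det(\bI+\bD+\bM\bM^\Hm)\ge N(F-o(1)).
\]
\end{lemma}
\begin{proof}
Fix an integer $J$. Let $\bh_n,\bmm_n$ be the rows of $\bH,\bM$. Put $d_n=D_{nn}$ and $\bP_n=\sum_{j\le n}\bmm_j^\Hm\bmm_j/(1+d_j)$. Starting from $\bL_N=\bI$, define for $n=N,\dots,1$
\begin{gather*}
\bV_n=(\bL_n+\bP_{n-1})^{-1},\qquad x_n=\bmm_n\diag(\bV_n)\bmm_n^\Hm,\qquad z_n=\bmm_n\bV_n^{\off}\bmm_n^\Hm,\\
\omega_n=\frac1J\Big\lceil\frac J{1+d_n+x_n}\Big\rceil,\qquad\bL_{n-1}=\bL_n+\omega_n\diag(\bmm_n^\Hm\bmm_n).
\end{gather*}
Let $\phi_n=\sum_{j\le n}\log(1+d_j)+\log\det(\bL_n+\bP_n)$. Then $\phi_N=\log\det(\bI+\bD+\bM\bM^\Hm)$.

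The rank-one determinant formula and concavity of $\log\det$ give
\begin{align*}
\phi_n-\phi_{n-1}&\ge\log(1+d_n+x_n+z_n)-\omega_nx_n\\
&\ge\kappa(\omega_n)+\omega_nd_n-|z_n|-(1+\|\bh_n\|^2)/J.
\end{align*}
The second line uses $\log(1+y)=\kappa(\omega)+\omega y-\kappa(\omega(1+y))$ and $d_n+x_n\le\|\bh_n\|^2$. By \eqref{eq:kappa}, there are $v_k\in(0,1]$ with $\phi_0=\sum_k[\kappa(v_k)+v_k\sum_n\omega_n|M_{nk}|^2]$. Therefore
\begin{align}
\frac\ell T|\cA|+\phi_N\ge{}&\sum_n\kappa(\omega_n)+\sum_k\kappa(v_k)+\sum_{(n,k)\in\cS}\min\Big\{\frac\ell T+\omega_nv_k|H_{nk}|^2,\ \omega_n|H_{nk}|^2\Big\}\nonumber\\
&-\sum_n|z_n|-\frac{N+\|\bH\|_F^2}J.\label{eq:bethe}
\end{align}

\emph{The main terms.} For deterministic $(\omega_n),(v_k)$, the third sum consists of independent terms bounded by $c/\lambda$. Its mean is $K^{-1}\sum_{n,k}\psi(\omega_n,v_k)+o(N)$, where
\[
\psi(\omega,v)=\E\min\{\eta+s\omega v|g|^2,\ s\omega|g|^2\}=\min_a\big\{\eta a+s\omega\big(1-m(a)+m(a)v\big)\big\}.
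\]
By Bernstein's inequality, a deviation of $\epsilon N$ has probability at most $2e^{-c\epsilon^2N\lambda}$ for small $\epsilon$. A grid of mesh $\epsilon$ in $[0,1]^{N+K}$ has $e^{O(N)}$ points. Rounding to the grid changes the sum by at most $2\epsilon\|\bH\|_F^2$. Since $\lambda\to\infty$, the largest deviation over all $(\omega_n),(v_k)$ has mean $o(N)$. Up to this error, the first line of \eqref{eq:bethe} is
\[
\frac1K\sum_{n,k}\Big[\kappa(\omega_n)+\frac KN\kappa(v_k)+\psi(\omega_n,v_k)\Big]\ge N(F-o(1)).
\]

\emph{The off-diagonal terms.} The matrix $\bV_n'=(\bL_{n-1}+\bP_{n-1})^{-1}$ satisfies $\|\bV_n'\|\le1$ and $\|\bV_n-\bV_n'\|\le c/\lambda$. So we may replace $\bV_n$ by $\bV'_n$ in $z_n$, at a total mean cost of $o(N)$.

Let $Z$ record $\bL_0$, all the $\omega_n$, and, for each row, the binary word saying which of its paths (listed from left to right) belong to $\cA$. An entry of $\bL_0$ is determined by the list of pairs (gain, $\omega_n$) of the paths of $\cA$ in one column. Thus $Z$ is described by $O(N)$ words over finite alphabets, each of mean length $O(\lambda)$. Hence $\Ent(Z)=O(N\lambda)$. Moreover, $\bV_n'$ is a function of $Z,\bh_1,\dots,\bh_{n-1}$.

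Split the users into two classes by independent fair coins, and mark the restrictions to the classes by superscripts. Then $z_n$ is four times the average of $\bmm_n^{(1)}\bV_n'\bmm_n^{(2)\Hm}$ over the split. Fix a split. Put $\mathbf f=\bV_n'\bmm_n^{(2)\Hm}$, and let $\cD_n$ be the set of users $k$ of the first class with $|f_k|\ge(J\lambda)^{-1/2}$. Then $|\cD_n|\le J\lambda\|\bh_n\|^2$. The entries of $\bH$ are independent, and $\Ent(\bmm_n^{(2)}|\bh_n^{(2)})\le\lambda\log2$. Hence
\[
\sum_nI(\cS_n^{(1)};\cD_n)\le\sum_nI(\bh_n;Z|\bh_1,\dots,\bh_{n-1})+N\lambda\log2=O(N\lambda).
\]
Lemma \ref{lem:pred} gives $\sum_n\E|\cS_n\cap\cD_n|=O(N\lambda/\ell)$. Since
\[
|\bmm_n^{(1)}\mathbf f|\le(J\lambda)^{-1/2}\sum_k|H_{nk}|+\|\bh_n\|\,\big(c|\cS_n\cap\cD_n|/\lambda\big)^{1/2},
\]
we obtain $\sum_n\E|z_n|\le cN/\sqrt J+o(N)$. Let $N\to\infty$ and then $J\to\infty$.
\end{proof}

Lemmas \ref{lem:extract} and \ref{lem:det} give $\hd(\bY)\ge NT(F-o(1))$. With Lemma \ref{lem:easy}, this proves Theorem \ref{thm:gauss}. \hfill$\square$

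\section{Converse for Arbitrary Inputs}

This section proves Theorem \ref{thm:conv}. The gain law is again general, and $\bX$ is any admissible input.

\subsection{Reduction to Inputs of Small Spectral Norm}
Put $\mu=\ell^{1/4}$. Write $\bX=\bX'+\bX''$, where $\bX''$ is the part of the singular value decomposition with squared singular values above $\mu K$. Then $\E\operatorname{rank}\bX''\le T/\mu$.

Let $\bY'=\bH\bX'+\bW$. Lemma \ref{lem:cont}(ii) gives $\hd(\bY)\le\hd(\bY')+o(NT)$. Given $\bX$, one can simulate $\bY'$ from $\bY$ by replacing its component in the row space of $\bX''$ with fresh noise. Thus
\[
\hd(\bY|\bX)=I(\bH;\bY|\bX)\ge I(\bH;\bY'|\bX)=\hd(\bY'|\bX').
\]
So $I(\bX;\bY)\le I(\bX';\bY')+o(NT)$, and we may assume that $\|\bX\|^2\le\mu K$.

\subsection{A Second Explanation of the Received Signal}
Fix $\delta$ with $1/\delta$ an integer greater than one, and put $\zeta=\lambda\log(1/\delta)=o(T)$. Let $\cL$ contain each user independently with probability $\delta$, independently of $(\bX,\bH,\bW)$ and of the gains.

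Consider one row $\by=\bh\bX+\bw$, with support $\cS$ and gain vector $\bg$, so that $\bh=\sqrt{s/\lambda}\,\bg_\cS$. Using fresh randomness, draw $\cS'$ from the conditional law of $\cS$ given $(\bX,\bg,\by,\cL\cup\cS)$. Define
\[
\bh'=\sqrt{s/\lambda}\,\bg_{\cS'},\qquad\bw'=\by-\bh'\bX,\qquad q=\E|\cS\cap\cS'|/\lambda .
\]

\begin{lemma}\label{lem:resample}
The triple $(\bX,\bh',\bw')$ has the same law as $(\bX,\bh,\bw)$. Moreover, $\cS'\setminus\cL\subseteq\cS\cap\cS'$ and
\[
I(\bX,\cL;\bh',\bw')\le\zeta,\qquad I(\bh;\by|\bX)\ge q\lambda\ell-\zeta-\lambda .
\]
\end{lemma}
\begin{proof}
The first two claims follow from the construction, since $\cS'\subseteq\cL\cup\cS$.

Condition on $(\bX,\bg,\by)$, and let $\pi$ be the posterior law of $\cS$. This is also the conditional law of $\cS'$. Given $\cS$, the law of $\cL\cup\cS$ has density $\mathcal T\mapsto\delta^{-|\cS|}1\{\cS\subseteq\mathcal T\}$ with respect to the law of $\cL$. Let $z(\mathcal T)$ be the average of this density under $\pi$. Then $\E[1/z(\cL\cup\cS)]\le1$. By Bayes' rule,
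\[
\mathsf P(\cS'=\cB\,|\,\cL)\le\pi(\cB)\,\delta^{-|\cB|}\,\E\big[1/z(\cL\cup\cS)\,\big|\,\cL\big].
\]
Jensen's inequality now gives $I(\cL;\cS'|\bX,\bg,\by)\le\E|\cS'|\log(1/\delta)=\zeta$. This proves the third claim, because $\bX$ is independent of $(\bh',\bw')$ and $\cL$ is independent of $(\bX,\bg,\by)$.

The same density shows that $I(\cS;\cL\cup\cS)\le\zeta$. Hence
\[
I(\cS;\cS')\le I(\cS;\by|\bX,\bg)+I(\cS;\cL\cup\cS)\le I(\bh;\by|\bX)+\zeta.
\]
Lemma \ref{lem:pred} with $\cD=\cS'$ gives the last claim.
\end{proof}

Since $\hd(\bY|\bX)=N\,I(\bh;\by|\bX)$, Lemmas \ref{lem:easy} and \ref{lem:resample} give the first half of the theorem:
\begin{equation}\label{eq:first}
I(\bX;\bY)\le NT(F-\eta q+o(1)).
\end{equation}

\subsection{The Information in One Row}
For each user, define
\[
e_k=\frac Ks\,\E\big[|h_k'|^2\,1\{k\notin\cL\}\,\big|\,\bX,\cL\big].
\]
Because $\cS'\setminus\cL\subseteq\cS\cap\cS'$, we have $0\le e_k\le1$. By the definition of $m(\cdot)$, we also have $K^{-1}\sum_k\E e_k\le m(q)$. Let $\bar e_k$ be $e_k$ rounded up to a multiple of $\delta$.

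Let $\bx_k$ be the rows of $\bX$. We give the receiver the side information $\cF_0$, consisting of $\cL$, all the $\bar e_k$, and the vectors $\check\bx_k=\bx_k+\sqrt\delta\,\boldsymbol\nu_k$ for $k\in\cL$. Here the $\boldsymbol\nu_k$ are fresh standard Gaussian vectors. Then
\begin{equation}\label{eq:genie}
I(\bX;\cF_0)\le K(1+\delta T)\log(1+1/\delta).
\end{equation}
Let $\cF_{n,r}$ consist of $\cF_0$, the first $n$ rows of $\bY$, and the observations of $\sqrt{r\bar e_k}\,\bx_k$, $k\le K$, in fresh standard Gaussian noise. Put
\[
\phi(n,r)=I(\bX;\cF_{n,r}|\cF_0),\qquad\cE(n,r)=\E\sum_k\bar e_k\big\|\bx_k-\E[\bx_k|\cF_{n,r}]\big\|^2\le KT.
\]
The I-MMSE formula gives $\partial_r\phi=\cE$, and $\cE$ is nonincreasing in $r$.

We need a theorem of Rudelson and Vershynin \cite[Thm.~1.5]{RV}. For a real matrix $\bP$, let $\|\bP\|_{\rm cut}=\max_{\cA,\cB}|\sum_{j\in\cA,k\in\cB}P_{jk}|$, and let $\|\bP\|_{\rm col}$ be the sum of the Euclidean norms of the columns. Suppose that $\bP$ is symmetric with zero diagonal, and that $\cS$ contains each index independently with probability $\rho$. Then, with an absolute constant $c$,
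\begin{equation}\label{eq:RV}
\E\|\bP_{\cS\times\cS}\|_{\rm cut}\le c\big(\rho^2\|\bP\|_{\rm cut}+\rho^{3/2}\|\bP\|_{\rm col}\big).
\end{equation}

\begin{lemma}\label{lem:row}
Uniformly in $n$, $r$ and $\omega\in(0,1]$,
\[
\phi(n+1,r)-\phi(n,r)\le T\kappa(\omega)+\frac{s\omega}K\,\cE(n,r)+T\big(c\sqrt\delta+o(1)\big).
\]
\end{lemma}
\begin{proof}
Write $\cF=\cF_{n,r}$ and $\hat\bX=\E[\bX|\cF]$. Apply the construction of Lemma \ref{lem:resample} to row $n+1$. Given $(\bX,\cL)$, the variables of this row are independent of $\cF$. Since $\bh'$ and $\bw'$ are independent,
\[
I(\bh';\bX,\cF)+I(\bw';\bX,\cF,\bh')=I(\bh',\bw';\bX,\cF)\le\zeta .
\]
Consequently,
\begin{equation}\label{eq:rowinfo}
I(\bX;\by|\cF)\le I(\bX;\bh'|\cF)+\hd(\by|\bh',\cF)-\hd(\bw'|\bX,\bh',\cF)\le\zeta+\hd(\by|\bh',\cF).
\end{equation}
Predict $\by$ from $(\bh',\cF)$ by $\sum_{k\in\cL}h'_k\check\bx_k+\bh'_{\cL^c}\hat\bX$. The prediction error is $\bw'+\mathbf u_1+\mathbf u_2$, where
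\[
\mathbf u_1=\bh'_{\cL^c}(\bX-\hat\bX),\qquad\mathbf u_2=-\sqrt\delta\sum_{k\in\cL}h_k'\boldsymbol\nu_k .
\]
We have $\E\|\mathbf u_2\|^2\le\delta sT$.

Put $\bQ=(\bX-\hat\bX)(\bX-\hat\bX)^\Hm$, which has rank at most $T$ and $\|\bQ\|\le4\mu K$. By conditional independence, the diagonal of $\bQ$ contributes at most $(s/K)\cE(n,r)$ to $\E\|\mathbf u_1\|^2$. The vector $\bh'_{\cL^c}$ is a restriction of the true row $\bh$. So the off-diagonal contribution is at most $(s/\lambda)\E\|\bP_{\cS\times\cS}\|_{\rm cut}$, where $P_{jk}=\operatorname{Re}(g_jQ^{\off}_{jk}g_k^*)$. The set $\cS$, the gains and $\bQ$ are independent. Averaging over the gains gives
\[
\E\|\bP\|_{\rm cut}\le K\,\E\|\bQ\|,\qquad\E\|\bP\|_{\rm col}\le\sqrt K\,\E\|\bQ\|_F\le\sqrt{KT}\,\E\|\bQ\|.
\]
By \eqref{eq:RV}, the off-diagonal contribution is at most $c\mu(\lambda+\sqrt{\lambda T})=o(T)$.

Both $\mathbf u_1$ and $\mathbf u_2$ are functions of $(\bX,\cF,\bh')$. The relative entropy of a law with respect to $\CN(0,\bI)$ is at least the squared norm of its mean. Hence $\E\|\E[\bw'|\bX,\cF,\bh']\|^2\le\zeta=o(T)$, and the cross terms with $\bw'$ are $o(T)$. Altogether,
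\[
\E\|\bw'+\mathbf u_1+\mathbf u_2\|^2\le T+\frac sK\,\cE(n,r)+T\big(c\sqrt\delta+o(1)\big).
\]
Apply the maximum-entropy bound and \eqref{eq:kappa} in \eqref{eq:rowinfo}.
\end{proof}

\subsection{Interpolation}
Fix $\omega\in(0,1]$. Put $t=s\omega/K$, $r_n=(N-n)t$ and $\xi=K^{-1/2}$. Define
\[
\bar\phi(n)=\frac1\xi\int_0^\xi\phi(n,r_n+x)\,dx .
\]
Since $\phi(n,r+t)-\phi(n,r)\ge t\,\cE(n,r+t)$, Lemma \ref{lem:row} gives
\[
\bar\phi(n+1)-\bar\phi(n)\le T\big(\kappa(\omega)+c\sqrt\delta+o(1)\big)+\frac t\xi\int_0^\xi\big[\cE(n,r_{n+1}+x)-\cE(n,r_{n+1}+t+x)\big]dx .
\]
The integral is at most $tKT$, so the last term is $o(T)$.

At one end of the interpolation, $I(\bX;\bY|\cF_0)\le\bar\phi(N)$. At the other end, with $p_k=\E[\|\bx_k\|^2|\cF_0]/T$,
\[
\bar\phi(0)\le T\sum_k\E\log\big(1+(r_0+\xi)\,\bar e_k\,p_k\big).
\]
Choose $k$ uniformly at random, and set $\mathsf e=\max(\bar e_k-\delta,0)$ and $\mathsf p=p_k$. Then $\E\mathsf e\le m(q)$ and $\E\mathsf p\le1$. Also $r_0+\xi=s\omega/\beta+o(1)$. Replacing $(r_0+\xi)\bar e_k$ by $s\omega\mathsf e/\beta$ therefore costs at most $c\delta+o(1)$ in the mean of the logarithm.

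Sum over $n$, add \eqref{eq:genie}, and take the infimum over $\omega$. This gives
\begin{equation}\label{eq:second}
I(\bX;\bY)\le NT\big(U(m(q))+c\sqrt\delta+o(1)\big).
\end{equation}
The bounds \eqref{eq:first} and \eqref{eq:second} hold with the same $q\in[0,1]$, uniformly over the inputs. Letting $N\to\infty$ and then $\delta\to0$ proves Theorem \ref{thm:conv}. \hfill$\square$

\section{Numerical Results}

Table \ref{tab} evaluates the limiting formulas for paths of equal strength, using \eqref{eq:stat}. It is not a finite-size simulation. Rates are in nats per antenna and symbol.

The last column is $\eta^*/\log(1+s)$. At $T=T^*$, pilots sent at the same power as the data would need at least this fraction of the block just to identify the sparsity pattern. For example, at load $0.1$ and 10 dB they would need 81\% of the block, whereas blind detection attains the ideal capacity.

\begin{table}[h]
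\centering
\caption{The threshold for paths of equal strength}\label{tab}
\begin{tabular}{cccccc}
\hline
$K/N$ & SNR (dB) & $C_0$ & $\eta^*$ & $T^*/(L\log(N/L))$ & pilot fraction\\
\hline
0.1 & 0 & 0.236 & 0.458 & 0.219 & 0.66\\
0.1 & 10 & 0.456 & 1.941 & 0.052 & 0.81\\
0.5 & 0 & 0.494 & 0.199 & 2.52 & 0.29\\
0.5 & 10 & 1.390 & 1.008 & 0.496 & 0.42\\
1 & 0 & 0.580 & 0.113 & 8.87 & 0.16\\
1 & 10 & 1.888 & 0.510 & 1.96 & 0.21\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

We found the exact condition under which a large sparse MIMO uplink without CSI attains the ideal capacity at a fixed SNR: the entropy of the sparsity pattern per received sample must not exceed $\eta^*$. Independent Gaussian signals suffice, and neither pilots nor cooperation improves the threshold. We also obtained the exact rate of Gaussian signaling, the order of the loss for Bernoulli--Gaussian channels, and the capacity for paths of equal strength when $\eta\le0.47\beta$.

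For $\eta>\eta^*$ and outside the range of Theorem \ref{thm:equal}, we have only bounded the capacity. The cases of a fixed sparsity level and of a bounded number of paths per user are not covered. It also remains open how close a polynomial-time receiver can come to the threshold.

\end{document}
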